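\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\mypara}[1]{\medskip\noindent{\sffamily\bfseries #1}}
\newcommand{\etsp}{\textsc{Euclidean TSP}\xspace}
\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Mod}{Mod}

\title{Euclidean TSP in Arbitrary Shapes:\\ Treewidth and Conformal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the shape of the input governs the exact complexity of \etsp in
any fixed dimension. All upper bounds come from a single algorithm. The lower bounds
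assume that 3-SAT formulas of size $m$ need $2^{m^{1-o(1)}}$ randomized time.
There are two main results.
\begin{itemize}
\item Suppose the $n$ points are sparse in a balanced quadtree whose adjacency graph
has treewidth~$w$. Then a shortest tour can be found in $n^{O(w)}$ time. Conversely,
the sparse point sets of \emph{every} such quadtree encode all formulas of size
$w^{1-\eps}$. This gives nearly tight bounds for every density profile, for every
linearly connected container, and for slabs.
\item On a fractal of \emph{conformal} dimension $Q\geq1$ the running time is
$2^{n^{1-1/Q+o(1)}}$. The exponent $1-1/Q$ is optimal for every generalized
Sierpi\'nski carpet, including the Menger sponge. On the standard carpet it is strictly
smaller than the previously known exponent, which uses the Hausdorff dimension.
\end{itemize}
\end{abstract}

%----------------------------------------------------------------------
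\section{Introduction}
%----------------------------------------------------------------------
\etsp asks for a shortest closed tour through a set $P$ of $n$ points in $\Reals^d$.
It is NP-hard already in the plane~\cite{GGJ,Pap}, but it has subexponential
algorithms. Separator arguments give running time $n^{O(n^{1-1/d})}$~\cite{Kann,SW},
which De Berg~\etal~\cite{BBKK} reduced to $2^{O(n^{1-1/d})}$. A reduction from 3-SAT
matches the exponent $1-1/d$; see~\cite{BBKK}.

The hard instances fill a $d$-dimensional cube, and inputs of other shapes can be much
easier. Alkema, De Berg, Van der Hofstad and Kisfaludi-Bak~\cite{ABHK} solve the problem
in $2^{O(\delta^{1-1/d})}n+O(\delta^2n^2)$ time for sparse point sets in a cylinder of
width~$\delta$. They ask what happens in a slab, near a curve, or near a network of
segments. Sidiropoulos and Sridhar~\cite{SS} obtain running time $n^{O(n^{1-1/D})}$ for
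point sets of fractal dimension $D>1$; on the usual self-similar fractals, $D$ is the
Hausdorff dimension. Sidiropoulos, Singhal and Sridhar~\cite{SSS} construct particular
sets of dimension $D$ on which this is nearly optimal. These results leave the underlying
question open: how hard is \etsp on a \emph{given} shape?

The earlier lower bounds are phrased under the Exponential-Time Hypothesis, whose
refutation was recently announced~\cite{OAI}. We use the weaker \emph{Satisfiability
Hypothesis} (SH) of Stearns and Hunt~\cite{StH}, which remains plausible~\cite{MIT}, in
its randomized form: for no $\eps>0$ can 3-SAT formulas of size $m$ be decided in
$2^{O(m^{1-\eps})}$ time. Our reductions themselves are unconditional.

\mypara{Our contribution.}
We define the \emph{width} $w(P)$ of a point set and solve \etsp in $n^{O(w(P))}$ time.
The algorithm is told nothing about the shape of $P$, yet it is nearly optimal in each of
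the following settings.
\begin{itemize}
\item \emph{Arbitrary density profiles.}
A balanced quadtree prescribes how dense the points may be at each location: a point set
is sparse in it if every cell contains $O(1)$ points. Every point set is sparse in some
balanced quadtree. If the adjacency graph of the cells has treewidth $w$, then we need
$n^{O(w)}$ time. For every such quadtree we give a reduction from formulas of size
$w^{1-\eps}$. So the complexity is $2^{w^{1\pm o(1)}}$ whenever the quadtree has size
$2^{w^{o(1)}}$; Corollary~\ref{cor:universal} makes this precise.

\item \emph{Containers.}
A container is a union of cells of a uniform grid. The lower bound holds for every
container, where $w$ is now the treewidth of the container itself. Up to a logarithmic
factor in the exponent, the upper bound holds whenever nearby cells are joined by a path
of comparable diameter. This covers neighborhoods of curves, surfaces and networks of
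segments that do not nearly touch themselves.

\item \emph{Fractals.}
For $n$ arbitrary points of a uniformly perfect set of conformal dimension $Q\geq1$, the
running time is $2^{n^{1-1/Q+o(1)}}$. On every generalized Sierpi\'nski carpet we prove
a matching lower bound, with all points on the carpet itself. The standard carpet has
$1.70<Q<1.81$~\cite{Kwa}, so its exponent lies between $0.41$ and $0.45$, whereas
\cite{SS} gives $0.4717\ldots$\,. The Koch curve and the Sierpi\'nski gasket~\cite{TW}
have $Q=1$, so there the running time drops to $2^{n^{o(1)}}$.

\item \emph{Slabs.}
For sparse point sets in $\Reals^2\times[0,\delta]$, Alkema~\etal~\cite{ABHK} ask for
running time $2^{O(f(\delta)\sqrt n)}$ with $f$ growing like a sixth root. We show that
the right growth is a cube root. For $1\leq\delta\leq\sqrt n$ we obtain
$n^{O(\delta^{1/3}\sqrt n)}$ time, and a reduction from formulas of size
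$(\delta^{1/3}\sqrt n)^{1-\eps}$.
\end{itemize}

Several ingredients have a history. Lower bounds for every graph of large treewidth,
obtained from multicommodity flows, go back to Marx~\cite{Marx}. Hume, Mackay and
Tessera~\cite{HMT} bounded separators of hyperbolic graphs in terms of conformal
dimension (see also~\cite{HM}), and our upper bound for fractals adapts their idea to
quadtrees. Gladkova and Shum~\cite{GS} showed that the uniform approximations of the
carpet and the sponge do not attain the exponent $1-1/Q$. The main new ingredients here
are a reduction to \etsp that works across cells of very different sizes
(Section~\ref{sec:gadget}), and a non-uniform approximation of each carpet that does
attain this exponent (Section~\ref{sec:carpet}).

\mypara{Notation and terminology.}
The dimension $d\geq2$ is fixed. After scaling, $P\subset[0,1]^d$, and the coordinates
are rationals of at most $L$ bits. On a real RAM our algorithm returns a shortest tour.
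In the bit model, where sums of square roots are not known to be comparable efficiently,
\emph{solving} \etsp means finding a tour within $2^{-L}$ of optimal. The lower bounds
apply already to this task. Factors $L^{O(1)}$ were omitted above.

Cubes are closed and axis-parallel, and $s(\sigma)$ is the side length of $\sigma$. A
\emph{$b$-adic} cube is one of the $b^{jd}$ cubes of side $b^{-j}$ that tile $[0,1]^d$,
for some $j\geq0$. Two cubes are \emph{adjacent} if their intersection has dimension
$d-1$. We regard a family $\Gamma$ of cubes with disjoint interiors as a graph under this
relation, and write $\tw(\Gamma)$ for its treewidth. The set $P$ is
\emph{$\kappa$-sparse in $\Gamma$} if the cubes cover $P$ and each contains at most
$\kappa$ points. A \emph{mesh}, or balanced quadtree~\cite{BEG}, is a tiling of $[0,1]^d$
by finitely many dyadic cubes, called \emph{cells}, in which the side lengths of touching
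cells differ by a factor of at most~$2$. We define
\[
w(P):=\min\{\kappa\cdot(\tw(M)+1) : \text{$M$ is a mesh and $P$ is $\kappa$-sparse in $M$}\}.
\]
A graph is \emph{subcubic} if its degrees are at most $3$, and $\alpha(H)$ is the
independence number of~$H$. By the standard linear reduction, SH implies that $\alpha(H)$
cannot be computed in $2^{O(m^{1-\eps})}$ time for connected subcubic graphs on $m$
vertices. \emph{Throughout, $H$ denotes such a graph, with $m\geq2$.}

%----------------------------------------------------------------------
\section{An algorithm for point sets of small width}\label{sec:alg}
%----------------------------------------------------------------------
All our upper bounds rest on the following theorem.

\begin{theorem}\label{thm:alg}
Given only $P$, we can solve \etsp in $n^{O(w(P))}L^{O(1)}$ time.
\end{theorem}

We first collect three facts about meshes.

\begin{observation}\label{obs:conn}
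The cells of a mesh that meet a connected set $Y\subseteq[0,1]^d$ form a connected graph.
\end{observation}
\begin{proof}
It suffices to treat a single point $x$. Near $x$, each orthant at $x$ inside $[0,1]^d$
lies in one cell. Orthants that differ in one sign lie in equal or adjacent cells.
\end{proof}

Let $M_\kappa(P)$ be the mesh obtained from the single cell $[0,1]^d$ by repeatedly
splitting into $2^d$ equal cubes any cell that contains more than $\kappa$ points, or
that touches a cell of less than half its side length.

\begin{lemma}\label{lem:mesh}
The mesh $M_\kappa(P)$ has $O(nL)$ cells, and each cell $\sigma$ is within distance
$O(s(\sigma))$ of $P$. If $P$ is $\kappa$-sparse in a mesh $M$, then $M$ refines
$M_\kappa(P)$ and $\tw(M_\kappa(P))\leq\tw(M)$.
\end{lemma}
\begin{proof}
A cube $\tau$ that is split either contains two points, or touches a previously split
cube of side at most $s(\tau)/2$. By induction, its $\ell_\infty$-distance to $P$ is at
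most $s(\tau)$, and $s(\tau)\geq2^{-O(L)}$. Hence $O(n)$ cubes of each of $O(L)$ sizes are
split, which proves the first statement.

If $M$ refines the current tiling, then a cube that we split cannot be a cell of $M$.
So $M$ refines $M_\kappa(P)$. By Observation~\ref{obs:conn}, the cells of $M$ inside any
one cell of $M_\kappa(P)$ are connected. Thus $M_\kappa(P)$ is a minor of $M$.
\end{proof}

Fix a shortest tour $T$. It has the \emph{Packing Property}~\cite{BBKK,Kann,SW}: any cube
$\sigma$ meets $O(1)$ edges of $T$ of length at least $s(\sigma)/4$.

\begin{lemma}\label{lem:pack}
If $P$ is $\kappa$-sparse in a mesh, then each cell $\sigma$ meets $O(\kappa)$ edges of $T$.
\end{lemma}
\begin{proof}
The Packing Property handles the long edges. A shorter edge that meets $\sigma$ has its
endpoints in the at most $4^d$ dyadic cubes of side $s(\sigma)/2$ that meet $\sigma$.
Each of these cubes lies in a single cell, since otherwise $\sigma$ would touch a cell of
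side at most $s(\sigma)/4$. Together they contain $O(\kappa)$ points.
\end{proof}

\mypara{The algorithm.}
For $k=1,2,\ldots$ and all $\kappa\leq k$, we run Korhonen's algorithm~\cite{Kor} on
$M_\kappa(P)$. In $2^{O(k)}(nL)^{O(1)}$ time it either reports that
$\tw(M_\kappa(P))+1>k/\kappa$, or returns a tree decomposition with bags of size
$O(k/\kappa)$. We stop at the first success. By Lemma~\ref{lem:mesh}, we then have
$k\leq w(P)$.

Make the decomposition rooted and binary. Assign each point to a cell containing it, and
each cell to the highest node whose bag contains it. Each node receives $O(k)$ points.
Let $P_t$ be the set of points received by the subtree of a node $t$. Consider an edge of
$T$ with exactly one endpoint in $P_t$. The cells meeting this edge are connected, one of
them occurs in the subtree of $t$, and one occurs outside it. Hence one of them is in the
bag of $t$. By Lemma~\ref{lem:pack} there are only $O(k)$ such edges.

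We build each $P_t$ by uniting the sets of its children and then adding the points of $t$
one at a time. This gives a binary hierarchy of subsets of $P$. Each set $S\neq P$ in the
hierarchy is a singleton or differs from some $P_t$ in $O(k)$ points. So $T$ induces at
most $k'=O(k)$ paths on $S$, where a path may be a single point.

The \emph{signature} of a cover of $S$ by disjoint paths is the set of their endpoint
pairs. Going up the hierarchy, we store for each $S$ and each signature of at most $k'$
paths the shortest cover found so far. To process $S=S_1\cup S_2$, we try all pairs of
stored covers of $S_1$ and $S_2$, and all ways of concatenating their paths. For $S=P$
we concatenate them into a single cycle. By induction, the entry for the signature induced
by $T$ is at most as long as the cover induced by $T$. Hence we find a shortest tour.

\mypara{Analysis of the running time.}
There are $n^{O(k)}$ signatures, and $n^{O(k)}$ ways to concatenate $O(k)$ paths. In the
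bit model we round all distances to within $2^{-L}/(2n)$. The total time is
$n^{O(k)}L^{O(1)}$, which proves Theorem~\ref{thm:alg}.

%----------------------------------------------------------------------
\section{The width of point sets in containers, fractals and slabs}\label{sec:width}
%----------------------------------------------------------------------
A \emph{container} is a set $\Gamma$ of dyadic cubes of a common side length $1/N$, where
$N\geq2$. It is \emph{linearly connected} if any two of its cubes whose centers are at
distance $r>0$ are joined by a path in $\Gamma$ whose union has diameter $O(r)$.

A compact set $X\subseteq[0,1]^d$ is \emph{uniformly perfect} if for all $x\in X$ and
$0<r\leq1$ there is a point $z\in X$ with $|xz|=\Theta(r)$. Connected sets and
self-similar sets with more than one point have this property. A metric $\rho$ on $X$ is
\emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
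$\rho(x,y)/\rho(x,z)\leq\eta(|xy|/|xz|)$ for all $x,y,z\in X$ with $x\neq z$. The same
then holds with the two metrics exchanged, for another $\eta$. The \emph{conformal
dimension} $Q$ of $X$ is the infimum of all $q$ for which there is a quasisymmetric
metric in which every ball of radius $R$ can be covered by $O((R/t)^q)$ sets of diameter
at most $t$, for all $t\leq R$. This is the conformal Assouad dimension, which for these
sets equals the Ahlfors regular conformal dimension~\cite{Hei}.

Finally, a set in $\Reals^2\times[0,\delta]$ is \emph{column-sparse} if each box
$[x,x+1]\times[y,y+1]\times[0,\delta]$ contains $O(1)$ of its points. This is the notion
of sparsity proposed in~\cite{ABHK}.

\begin{theorem}\label{thm:width}
Let $P$ be a set of $n$ points.
\begin{enumerate}
\item[(i)] If $P$ is $\kappa$-sparse in a linearly connected container $\Gamma$, then
$w(P)=O(\kappa(\tw(\Gamma)+1)\log N)$.
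\item[(ii)] If $P\subset X$ for a uniformly perfect set $X$ of conformal dimension $Q$,
then $w(P)=O(n^{1-1/q})$ for every $q>\max(Q,1)$. The constant depends only on $X$ and $q$.
\item[(iii)] If $P\subset\Reals^2\times[0,\delta]$ is column-sparse and $\delta\geq1$,
then, after scaling $P$ into the unit cube, $w(P)=O(\delta^{1/3}\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (i)]
The set $P$ is $3^d\kappa$-sparse in the uniform grid. By Lemma~\ref{lem:mesh}, the cells
of $M:=M_{3^d\kappa}(P)$ therefore have side at least $1/N$. For each $\sigma\in M$ pick a
cube of $\Gamma$ within distance $O(s(\sigma))$. Let $Z_\sigma\subseteq\Gamma$ consist of
this cube and of paths of diameter $O(s(\sigma))$ to the cubes picked for the neighbors of
$\sigma$. The sets $Z_\sigma$ are connected, and those of adjacent cells intersect. A cube
of $\Gamma$ lies in $Z_\sigma$ for $O(1)$ cells $\sigma$ of each size, so for $O(\log N)$
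cells in total. Replacing each cube by these cells turns a tree decomposition of $\Gamma$
into one of $M$.
\end{proof}

For the other two parts we cut along a sphere of random radius, in the spirit
of~\cite{SW,BBKK,HMT}. A metric space is \emph{doubling} if each ball can be covered by
$O(1)$ balls of half the radius.

\begin{lemma}\label{lem:sep}
Let $G$ be a finite graph in which every vertex $\sigma$ has a radius $r_\sigma>0$ and a
center $x_\sigma$ in a doubling space with metric $\rho$. Suppose that
\begin{enumerate}
\item[(a)] $\rho(x_\sigma,x_\tau)+r_\tau=O(r_\sigma)$ whenever $\sigma$ and $\tau$ are
adjacent, and
\item[(b)] for every $t$, a set of diameter at most $t$ contains the centers of $O(1)$
vertices with radius in $(t/2,t]$.
\end{enumerate}
Let $N(R,t)$ be the largest number of vertices with radius in $(t/2,t]$ and center in a
common ball of radius $R$. Then $\tw(G)=O(F)$, where
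$F:=\sup_R\sum_{j\geq0}2^{-j}N(R,2^{-j}R)$.
\end{lemma}
\begin{proof}
Let $c>0$ be a small constant, and give the vertices arbitrary nonnegative weights of
total~$1$. By the standard relation between treewidth and balanced separators, it suffices
to remove $O(F)$ vertices so that every component has weight at most $1-c$. If some vertex
has weight at least $c$, we remove it. So assume that none has.

For a center $x$, let $g_x(\sigma):=\rho(x,x_\sigma)+r_\sigma$ and
$U(x,R):=\{\sigma:g_x(\sigma)\leq R\}$. Choose $x$ and $R$ such that $U(x,R)$ has weight
at least $c$ and $R$ is smallest possible. By doubling, the vertices of $U(x,2R)$ with
radius at most $R/4$ are covered by $O(1)$ sets $U(x',R/2)$. Each of these has weight less
than $c$. By doubling and~(b), the set $U(x,2R)$ has only $O(1)$ other vertices. Its
weight is therefore $O(c)$, which is at most $1/2$ for small $c$.

Pick $t\in[R,2R]$ uniformly at random, and remove the vertices of $U(x,t)$ that have a
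neighbor outside $U(x,t)$. Every remaining component lies inside or outside $U(x,t)$, so
it has weight at most $1-c$. By~(a), a vertex $\sigma$ is removed only if
$g_x(\sigma)\leq t\leq g_x(\sigma)+O(r_\sigma)$. This requires $\sigma\in U(x,2R)$ and has
probability $O(r_\sigma/R)$. In expectation we thus remove
$O(\sum_j2^{-j}N(2R,2^{-j}\cdot2R))=O(F)$ vertices.
\end{proof}

\begin{proof}[Proof of parts (ii) and (iii)]
We apply Lemma~\ref{lem:sep} to $M_1(P)$. As center of a cell $\sigma$ we take a point
$x_\sigma\in P$ within distance $O(s(\sigma))$ of $\sigma$.

For (ii), let $\rho$ be a quasisymmetric metric with covering exponent $q$. Choose
$z_\sigma\in X$ with $|x_\sigma z_\sigma|=\Theta(s(\sigma))$, and put
$r_\sigma:=\rho(x_\sigma,z_\sigma)$. Quasisymmetry gives, for $y\in X$,
\begin{equation}\label{eq:qs}
|x_\sigma y|=O(s(\sigma))\quad\Longleftrightarrow\quad\rho(x_\sigma,y)=O(r_\sigma),
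\end{equation}
where the constant on either side is bounded in terms of the other. Condition~(a) follows
from the forward implication with $y=x_\tau$ and $y=z_\tau$. For~(b), let
$r_\sigma,r_\tau\in(t/2,t]$ and $\rho(x_\sigma,x_\tau)\leq t$. By the backward implication,
$x_\tau$ and $z_\tau$ are within Euclidean distance $O(s(\sigma))$ of $x_\sigma$. Hence
$s(\tau)=O(s(\sigma))$, and by symmetry $s(\tau)=\Theta(s(\sigma))$. For a given $\sigma$
this leaves $O(1)$ cells $\tau$. Now (b) and the covering property give
$N(R,t)=O(\min(n,(R/t)^q))$. Since $q>1$,
\[
F=O\Big(\sum_{j\geq0}2^{-j}\min(n,2^{jq})\Big)=O(n^{1-1/q}).
\]

For (iii), we use the Euclidean metric in the original units and $r_\sigma:=s(\sigma)$.
Conditions (a) and~(b) are clear. A ball of radius $R$ contains $O(n')$ points, where
$n':=\min(n,(R+1)^2)$, and cells of side $t$ lie within distance $O(t)$ of the slab. Hence
$N(R,t)=O(\min(n',\,R^2/t^2+R^2\delta/t^3))$. For $R\leq1$ the sum defining $F$ is $O(1)$.
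For $R>1$ we have $R=\Omega(\sqrt{n'})$, and summing over $t=2^{-j}R$ gives
\[
\sum_t\min\Big(\frac{tn'}R,\frac Rt\Big)+\sum_t\min\Big(\frac{tn'}R,\frac{R\delta}{t^2}\Big)
=O\Big(\sqrt{n'}+\frac{(n')^{2/3}\delta^{1/3}}{R^{1/3}}\Big)=O(\delta^{1/3}\sqrt n).\qedhere
\]
\end{proof}

%----------------------------------------------------------------------
\section{From routings to hard point sets}\label{sec:gadget}
%----------------------------------------------------------------------
A \emph{routing} of $H$ in a graph assigns to each vertex of $H$ a vertex of that graph,
and to each edge of $H$ a path between the images of its endpoints. Its \emph{load} is the
largest number of these paths through one vertex. In this section we turn a routing of
constant load into a TSP instance.

Fix integers $b\geq2$ and $R,K\geq1$. All constants in this section may depend on them.
Two $b$-adic cubes are \emph{linked} if they are adjacent, have a common vertex, and their
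side lengths differ by a factor of at most $R$. Let $\cC\subseteq[0,1]$ be the set of
numbers that have a base-$b$ expansion using only the digits $0$ and $b-1$. Following~\cite{SSS},
the \emph{crossbar} of $[0,1]^d$ is the set of its points with at most one coordinate
outside $\cC$. The crossbar of any other cube is the homothetic copy. For $b=2$ it is the
whole cube.

\begin{theorem}\label{thm:gadget}
Let $\Gamma$ be a family of $b$-adic cubes with disjoint interiors and smallest side $s$.
Given a routing of $H$ of load at most $K$ in the graph of links of $\Gamma$, we can compute
in polynomial time a point set $P$ with $L=O(\log(2/s))$ such that
\begin{enumerate}
\item[(i)] $P$ is $O(1)$-sparse in $\Gamma$ and lies on the crossbars of the cubes, and
\item[(ii)] $\alpha(H)$ can be computed in polynomial time from any tour on $P$ that is
within $2^{-L}$ of optimal.
\end{enumerate}
\end{theorem}

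The proof has five steps. The first two replace $H$ by a network of wires and switches,
the next two realize the network by balls, and the last one makes switches costly. The
network is related to the vertex-breaking reductions of Demaine and Rudoy~\cite{DR}. The
balls certify optimality in the same way as in the necklace condition~\cite{ERW}.

\mypara{Step 1: Drawing the graph.}
Call a drawing of a graph \emph{tidy} if it has no crossings, its vertices lie in the
interiors of the cubes, its edges leave a cube only by passing into a linked cube through
the relative interior of their intersection, and each cube contains $O(1)$ vertices and
pieces of edges.

Draw $H$ along the routing, with $O(1)$ segments per cube, in general position. For $d\geq3$
this drawing is tidy. For $d=2$ there are $O(1)$ crossings per cube. We use three standard
local operations.
\begin{itemize}
\item Subdividing an edge twice increases $\alpha$ by $1$.
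\item Replacing the crossing of two vertex-disjoint edges by the planar crossover gadget of
Garey, Johnson and Stockmeyer~\cite[Theorem~2.7]{GJS} increases $\alpha$ by $9$.
\item Replacing a vertex by a path on three vertices, and dividing its edges between the two
ends of the path, increases $\alpha$ by $1$. In the plane we divide the edges into two
consecutive groups.
\end{itemize}
With the first operation we isolate the crossings, with the second we remove them, and with
the third we make the graph subcubic again. Finally we subdivide every edge twice. We get a
tidy drawing of a connected subcubic graph $G$ for which $\alpha(G)-\alpha(H)$ is known. Any
two vertices of degree $3$ in $G$ are at distance at least $3$.

\mypara{Step 2: A network of switches.}
Give each vertex $v$ of $G$ four \emph{corners} $v_1,\ldots,v_4$, and assign a pair of
consecutive corners to each incident edge. We use $(v_1,v_2)$ if $v$ has degree $1$; we use
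$(v_1,v_2),(v_3,v_4)$ if it has degree $2$; and we use $(v_1,v_2),(v_2,v_3),(v_3,v_4)$ if it
has degree $3$. In the plane the pairs are assigned in clockwise order. For an edge $uv$ with
pairs $(u_i,u_{i+1})$ and $(v_j,v_{j+1})$, identify $u_i$ with $v_{j+1}$, and $u_{i+1}$ with
$v_j$. This partitions the corners into \emph{classes}; let $V$ be their number. Only the
second and third corners of a vertex of degree $3$ take part in two identifications. So a
class has at most three corners, and they belong to different vertices.

For each vertex $v$ we create a \emph{big switch} on the classes of $v_1,\ldots,v_4$, and
three \emph{small switches} on the classes of $v_i,v_{i+1}$ for $i=1,2,3$. A switch on $j$
classes is a cycle of length $2j$, called a \emph{ring}. Its edges are alternately
\emph{off-edges} and \emph{on-edges}, and its $j$ off-edges belong to its $j$ classes, in
order. For each class we join the off-edges that belong to it into a single cycle, using new
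edges called \emph{wires}. Each ring vertex is then incident to exactly one wire.

We choose the wires so that this network has a tidy drawing. In the plane, put the corners
of $v$ clockwise on a small circle around $v$. Put the big switch at the center and the small
switches on the arcs between corners, and join each switch to its corners. Replace each edge
of $G$ by two parallel strands that join the identified corners. Each class is now a tree,
and different trees meet only at switches. Turn each switch into a small disk bounded by its
ring, and let the wires of a class follow the boundary of a thin neighborhood of its tree.
For $d\geq3$ we run the wires along the same trees, in general position.

A \emph{state} sets each switch to on or off. It selects all wires, and the on-edges or
off-edges of each ring accordingly. The state is \emph{feasible} if these edges form a single
cycle. Its \emph{cost} is $5$ for each big switch and $2$ for each small switch that is on.

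\begin{lemma}\label{lem:network}
The minimum cost of a feasible state is $2(V-1)-\alpha(G)$.
\end{lemma}
\begin{proof}
Start with all switches off and every class in a component of its own. Turning on a switch
merges the components of its classes.

In a feasible state only one component remains. Turn on its switches one by one. A switch
that lowers the number of components by $r$ costs at least $2r$, unless it is big and $r=3$,
in which case it costs $2r-1$. The big switches of adjacent vertices share two classes, so at
most one of the two can have $r=3$. The exceptions thus form an independent set, and the cost
is at least $2(V-1)-\alpha(G)$.

Conversely, let $I$ be a maximum independent set. Two vertices of $I$ share a class only if
it is the class of $u_2$ or $u_3$ for a common neighbor $u$ of degree $3$. Every vertex has
at most one neighbor of degree $3$. Among the three neighbors of $u$, the first and second
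share one class, the second and third share another, and the first and third share none. So
the incidence graph between $I$ and the classes is a forest. If we turn on the big switches
of $I$ one by one, each therefore merges four different components. As $G$ is connected, the
small switches connect all classes. We finish with $V-1-3|I|$ of them, each merging two
different components. Turning on a switch whose off-edges lie on pairwise different cycles
joins these cycles into one. The final state is thus feasible, and its cost is
$5|I|+2(V-1-3|I|)=2(V-1)-|I|$.
\end{proof}

\mypara{Step 3: Moving the network onto the crossbars.}
Let $\cC_0$ be the set of numbers in $(0,1)$ that have a finite expansion with digits $0$ and
$b-1$. As an ordered set it is dense and has no first or last element. For $y\in\cC_0$ we have
$y+(b-1)b^{-j}\in\cC_0$ for all large $j$. Fix a sequence $y_1<y_2<\cdots$ in $\cC_0$.

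Consider linked cubes $\sigma,\tau$ with $s(\tau)\leq s(\sigma)$. Their intersection is a facet
of $\tau$. Number the points where wires cross it, in order along the facet if $d=2$. Move the
$i$-th one to the point of the facet whose $d-1$ coordinates relative to $\tau$ all equal $y_i$.
We call these points \emph{ports}. Since $\sigma$ and $\tau$ have a common vertex, the coordinates
of a port relative to $\sigma$ arise by prefixing digits $0$ or $b-1$. They lie in $\cC_0$ as well.

The \emph{type} of a cube records, after scaling the cube to $[0,1]^d$, its ports and the facets
$\sigma\cap\tau$ containing them, its rings, and which ports and ring vertices are joined by
pieces of wire. Only finitely many types can occur. In this step and the next we fix a
realization for each type once and for all, so the reduction only needs a finite table.

First redraw the contents of the cube as follows. Replace each big switch by a small figure
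shaped like \#, consisting of two segments parallel to the $x_1$-axis that cross two segments
parallel to the $x_2$-axis. Attach its eight wires to the eight ends in the order of the ring,
so that the two ends on each side correspond to an off-edge. For a small switch do the same,
using only the first two segments. Draw the pieces of wire as disjoint axis-parallel polygonal
paths through the interior of the cube that reach their ports perpendicularly. This is always
possible for $d\geq3$. For $d=2$ it is possible because the drawing has no crossings and the rings
bound empty disks. We may assume that the coordinate intervals spanned by the pairs of parallel
segments are pairwise disjoint on each axis, avoid the coordinates of the ports, and contain no
coordinate of a bend or segment end in their interiors.

Now apply an increasing homeomorphism of $[0,1]$ to each axis. This keeps segments axis-parallel
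and preserves all incidences. By the properties of $\cC_0$, we can fix the coordinates of the
ports, send all other coordinates of bends and segment ends into $\cC_0$, and give every pair of
parallel segments the same distance $g=(b-1)b^{-j}$. The drawing then lies on the crossbar.
Moreover, we can make $g$ as small as we like without moving the other coordinates.

For each switch take its center as origin and $g/10$ as unit. In its plane, place the ring
vertices at
\[
(\pm11,\pm5),\ (\pm5,\pm13)\quad\text{for a big switch},\qquad
(\pm5,\pm5)\quad\text{for a small switch}.
\]
Erase the part of each segment between its two ring vertices, so that each wire runs straight
outwards from its ring vertex. Since $6^2+8^2=10^2$, all ring edges have length exactly $10$ in
these units. All other pairs of ring vertices are farther apart.

\mypara{Step 4: Certifying tours by balls.}
Center a ball of radius $g/2$ at each ring vertex. Center a ball of radius $c\cdot s(\tau)$ at
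each port, where $\tau$ is the smaller of its two cubes and $c>0$ is a rational constant. Call
these balls \emph{large}. For small enough $g$ and $c$ they have three properties. Each meets the
wires only in a straight part of its own wire. They are pairwise disjoint, except that the two
balls of each ring edge are tangent. Each lies in the interior of its cube, or of the union of
its two cubes.

For each type choose a rational $h>0$ that divides all segment lengths and radii. On each piece
of wire, place points at spacing $h$ from the boundary of one of its large balls to the boundary
of the other. Center balls of radius $3h/5$ at these points. For small enough $h$, these balls
lie in the interior of the cube, and non-consecutive ones have centers at distance at least
$\sqrt2h>6h/5$. On each piece, only the first and the last of them meet a large ball.

Let $P_0$ be the set of all centers, let $n:=|P_0|$, and let $r_p$ be the radius at $p$. There
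are $O(1)$ centers per cube. A \emph{wire edge} is a pair of centers that are consecutive along
a wire. Put $e(p,q):=|pq|-r_p-r_q$. There is a constant $0<\beta<1$ such that
\begin{equation}\label{eq:excess}
e(p,q)\ \begin{cases}
\leq-\beta|pq|&\text{if $pq$ is a wire edge,}\\
=0&\text{if $pq$ is a ring edge,}\\
\geq\beta|pq|&\text{otherwise.}
\end{cases}
\end{equation}
For points in a common cube this holds because there are finitely many types. For other pairs
it holds because every ball can be enlarged by a constant factor without leaving its cube or cubes.

Every tour $T$ on $P_0$ has length $2\sum_pr_p+\sum_{pq\in T}e(p,q)$. Call a tour \emph{regular}
if it uses all wire edges and otherwise only ring edges. Let $\Delta=\Omega(s)$ be a rational
lower bound on the distances in $P_0$. By~\eqref{eq:excess}, all regular tours have the same
length, and every other tour is longer by at least $\beta\Delta$. A regular tour uses a perfect
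matching of each ring. The regular tours therefore correspond exactly to the feasible states.

\mypara{Step 5: Introducing the costs.}
Let $\xi:=\beta\Delta/(100n)$. In each switch, move the two ring vertices with the largest
$x_1$-coordinate by a common distance $t$ in the positive $x_1$-direction. They move along their
wires, so they stay on the crossbar. No off-edge changes its length. Exactly two on-edges get
longer, each at a rate between $3/5$ and $1$. We choose a rational $t\leq5\xi$ for which their
total increase is $\xi$ times the cost of the switch, up to an error of $\xi/(10n)$. Let $P$ be
the resulting point set. As $n=O(s^{-d})$, its coordinates need $O(\log(2/s))$ bits.

The length of any tour has changed by at most $10n\xi=\beta\Delta/10$. So all tours within $\xi/2$
of optimal are regular. A regular tour now has length $\Lambda+\xi\cdot\mathrm{cost}\pm\xi/10$,
where $\Lambda$ does not depend on the tour. Hence every tour within $\xi/2$ of optimal describes
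a feasible state of minimum cost. By Lemma~\ref{lem:network} it reveals $\alpha(G)$, and so
$\alpha(H)$. Choosing $L$ with $2^{-L}\leq\xi/2$ completes the proof of Theorem~\ref{thm:gadget}.

\medskip
For slabs we will need that the construction tolerates a small shear.

\begin{observation}\label{obs:shear}
Part (ii) of Theorem~\ref{thm:gadget} remains true after applying to $P$ a linear map that fixes
the $x_1x_2$-plane pointwise and changes distances by a factor within $1\pm\beta/2$.
\end{observation}
\begin{proof}
Such a map only translates each ring, and it commutes with the moves of Step~5. With the same
radii, \eqref{eq:excess} still holds with half the margins. Irregular tours are thus longer by
at least $\beta\Delta/2$ before Step~5, which suffices.
\end{proof}

%----------------------------------------------------------------------
\section{A lower bound for every mesh and every container}\label{sec:universal}
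%----------------------------------------------------------------------
We now show that large treewidth alone makes a shape hard.

\begin{theorem}\label{thm:universal}
For every $0<\eps<1$ there are a constant $\kappa$ and a randomized polynomial-time algorithm
with the following property. Given a set $\Gamma$ of cells of a mesh and a graph $H$ with
$m\leq\tw(\Gamma)^{1-\eps}$, it computes a point set $P$ that is $\kappa$-sparse in $\Gamma$,
such that solving \etsp on $P$ yields $\alpha(H)$.
\end{theorem}

Adjacent cells of a mesh are linked, with $b=R=2$. By Theorem~\ref{thm:gadget} it is enough to
route $H$ in $\Gamma$ with constant load. We may assume that $m$ is large, since otherwise one
cell suffices. Here and in the next section the routing is random. Its load can be checked, so
failed attempts can be repeated.

\begin{observation}\label{obs:sample}
Let each edge $e$ of $H$ have a random subset $Z_e$ of a ground set of size $m^{O(1)}$. Suppose
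that the sets of the edges of any matching are independent, and that each element lies in each
$Z_e$ with probability at most $m^{-1-c}$, for a constant $c>0$. Then with probability at least
$1/2$, every element lies in $O(1)$ of the sets.
\end{observation}
\begin{proof}
Split the edges into five matchings. An element lies in $K$ sets of one matching with probability
at most $m^K\cdot m^{-(1+c)K}=m^{-cK}$. Take a union bound, with $K$ a large constant.
\end{proof}

We use two published results.

\begin{lemma}[Chekuri and Chuzhoy {\cite[Theorem 1.1]{CC}}]\label{lem:CC}
Given a graph of treewidth at least $k$, a randomized polynomial-time algorithm finds with high
probability a subcubic topological minor with $O(k^4)$ vertices and treewidth
$\Omega(k/\log^{O(1)}k)$.
\end{lemma}

A \emph{uniform flow} in a graph is a random path whose two endpoints are independent uniformly
random vertices.

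\begin{lemma}[Leighton and Rao~\cite{LR}]\label{lem:LR}
Suppose that every uniform flow in a graph on a vertex set $U$ uses some edge with probability at
least $\theta$. Then we can find in polynomial time a set $S$ with $0<|S|\leq|U|/2$ that is left by
$O\big(\frac{|S|}{|U|}\cdot\frac{\log|U|}{\theta}\big)$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $k:=\lceil m^{1/(1-\eps)}\rceil\leq\tw(\Gamma)$ and $\theta:=k^{-1+\eps/2}$. Let $G$ be the
topological minor given by Lemma~\ref{lem:CC}. Call a vertex set $U$ \emph{good} if $G[U]$ has a
uniform flow that visits each vertex with probability at most $\theta$. Linear programming tests
this and finds the flow.

Suppose $U$ is not good and $|U|>2/\theta$. Since $G$ is subcubic, every uniform flow in $G[U]$ then
uses some edge with probability at least $\theta/6$. We split $U$ into $S$ and $U\setminus S$ using
Lemma~\ref{lem:LR}. Starting from the whole vertex set, we continue recursively until we find a good
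set or all parts have size at most $2/\theta$.

The second outcome is impossible. Indeed, both parts of $U$ have size at most $|U|e^{-|S|/|U|}$, so
the ratios $|S|/|U|$ sum to $O(\log k)$ along every branch of the recursion. Also, $\tw(G[U])$ exceeds
the larger treewidth of the two parts by at most the number of cut edges. We would get
$\tw(G)=O(\theta^{-1}\log^2k)$, contradicting Lemma~\ref{lem:CC} for large $k$.

So we find a good set $U$. Map the vertices of $H$ to independent uniformly random vertices of $U$.
For each edge, sample a path from the flow conditioned on its endpoints. As
$\theta\leq m^{-1-\eps/2}$, Observation~\ref{obs:sample} gives a routing of constant load in $G$.
A subdivision of $G$ is a subgraph of $\Gamma$, so we get a routing in $\Gamma$ with the same load.
\end{proof}

\begin{corollary}\label{cor:universal}
Let $\Gamma_1,\Gamma_2,\ldots$ be meshes, or uniformly linearly connected containers with
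$\log N_k=k^{o(1)}$. Suppose that $k\leq\tw(\Gamma_k)\leq k^{1+o(1)}$ and that $\Gamma_k$ can be
generated in $2^{k^{o(1)}}$ time. For every constant $\kappa$, \etsp on $\kappa$-sparse sets in
$\Gamma_k$ can be solved in $2^{k^{1+o(1)}}L^{O(1)}$ time. Under SH, for every $\eps>0$ there is a
$\kappa$ for which it cannot be solved in $2^{O(k^{1-\eps})}L^{O(1)}$ time.
\end{corollary}
\begin{proof}
We have $\log n=k^{o(1)}$, so the upper bound follows from Theorems~\ref{thm:alg}
and~\ref{thm:width}(i). For the lower bound, apply Theorem~\ref{thm:universal} with $\eps/2$ and
$k=\lceil m^{1/(1-\eps/2)}\rceil$.
\end{proof}

\begin{corollary}\label{cor:slab}
Fix $\eps>0$ and let $1\leq\delta\leq\sqrt n$. Computing $\alpha(H)$ for
$m\leq(\delta^{1/3}\sqrt n)^{1-\eps}$ reduces in randomized $n^{O(1)}$ time to \etsp on a
column-sparse set of $O(n)$ points in $\Reals^2\times[0,\delta]$.
\end{corollary}
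\begin{proof}
Let $\lambda:=\lfloor\delta^{1/3}\rfloor$ and $a:=\lceil\sqrt n/\lambda\rceil\geq\lambda^2$. Let
$\Gamma$ be an $a\times a\times\lambda^2$ array of cubes of side $\lambda$. It fits in the slab and
has $O(n)$ cubes. The uniform flow that corrects one coordinate at a time visits each cube with
probability $O(1/(a\lambda^2))$. So balanced separators have size $\Omega(a\lambda^2)$, and
$\tw(\Gamma)=\Omega(\delta^{1/3}\sqrt n)$. Apply Theorem~\ref{thm:universal}, with $\eps/2$, to a
scaled copy of $\Gamma$. If $\lambda$ is below a suitable constant, the result is column-sparse.

Otherwise, Observation~\ref{obs:shear} lets us apply the shear
$(x_1,x_2,x_3)\mapsto(x_1+x_3/\lambda,\ x_2+x_3/\lambda^2,\ x_3)$. There are finitely many types
of cubes. So, up to the moves of length $O(1)$ in Step~5, the points came from $O(1)$ translates
of $\{\lambda(i,j,l):i,j,l\in\mathbb Z,\ 0\leq l<\lambda^2\}$. Within one translate, the horizontal
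position of a sheared point is $(\lambda i+l,\ \lambda j+l/\lambda)$ plus a fixed vector. Confining
it to a unit square leaves $O(1)$ choices for $l\bmod\lambda$ and for $\lfloor l/\lambda\rfloor$,
and hence for $(i,j,l)$.
\end{proof}

%----------------------------------------------------------------------
\section{A tight lower bound for Sierpi\'nski carpets}\label{sec:carpet}
%----------------------------------------------------------------------
Let $b\geq3$, and let $D$ be a set of $b$-adic cubes of side $1/b$. For cubes $\sigma,\tau$ in
$[0,1]^d$, write $\sigma\tau$ for the image of $\tau$ under the positive homothety from $[0,1]^d$
onto $\sigma$. For sets of cubes, write $AB:=\{\sigma\tau:\sigma\in A,\tau\in B\}$. The elements of
$D^\ell$ are the \emph{level-$\ell$ cubes}. Let $X$ be the set of points that lie in a cube of
every level. We call $X$ a \emph{generalized Sierpi\'nski carpet} (compare~\cite{BBKT}) if
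\begin{enumerate}
\item[(C1)] $D$ is connected and invariant under the symmetries of $[0,1]^d$,
\item[(C2)] $D$ contains all cubes along the edges of $[0,1]^d$, and
\item[(C3)] for every $\ell$, the level-$\ell$ cubes that contain any given point form a
connected graph.
\end{enumerate}
The standard carpet and the Menger sponge are examples. By (C2), $X$ contains the crossbar of
every cube of every level.

\begin{theorem}\label{thm:carpet}
Let $X$ be a generalized Sierpi\'nski carpet of conformal dimension $Q$, and let $\eps>0$. Then
\etsp on $n$ points of $X$ can be solved in $2^{O(n^{1-1/Q+\eps})}L^{O(1)}$ time. Under SH, it
cannot be solved in $2^{O(n^{1-1/Q-\eps})}L^{O(1)}$ time, even when $L=O(\log n)$.
\end{theorem}

The upper bound follows from Theorems~\ref{thm:alg} and~\ref{thm:width}(ii). We have $Q>1$, since
$X$ contains a copy of $\cC\times[0,1]$; see~\cite{Hei}. The lower bound takes three steps. We first
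find a random connected set of cubes that is spread out well. Products of such sets then route $H$
in a non-uniform family of cubes. Finally we pass from adjacencies to links.

We rely on the description of $Q$ by combinatorial modulus. For $p>1$ and $d_0>0$, let
$\Mod_p(\ell)$ be the minimum of $\sum_\sigma f(\sigma)^p$ over all weights
$f\colon D^\ell\to[0,\infty)$ such that every curve in $X$ of diameter at least $d_0$ meets cubes
of total weight at least $1$. The next result, due to Keith and Kleiner and to Carrasco Piaggio,
holds for connected, locally connected, approximately self-similar spaces, and in particular
for~$X$.

\begin{lemma}[\cite{CP}; see {\cite[Sections 1.3 and 2.1]{BK}} for this formulation]\label{lem:mod}
If $d_0$ is small enough, then $Q=\inf\{p:\lim_{\ell\to\infty}\Mod_p(\ell)=0\}$.
\end{lemma}

\mypara{Step 1: A random pattern.}
A \emph{pattern} of level $\ell$ is a connected subset of $D^\ell$ that is invariant under the
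symmetries of $[0,1]^d$ and meets all its facets.

\begin{observation}\label{obs:product}
If $A$ and $B$ are patterns, then so is $AB$. In particular, $D^\ell$ is a pattern.
\end{observation}
\begin{proof}
Only connectivity needs an argument. If $\sigma,\sigma'\in A$ are adjacent, then $\sigma B$ and
$\sigma'B$ are mirror images in their common facet, and both meet it. So they contain adjacent cubes.
\end{proof}

For a random set $A\subseteq D^\ell$, put $E_\nu(A):=\sum_\sigma\PP[\sigma\in A]^\nu$. For a curve
$\gamma$, let $\gamma_\ell$ be the set of level-$\ell$ cubes that it meets. We turn curves into
patterns by folding and reflecting them, a technique used by Bourdon and Kleiner~\cite{BK}.

\begin{lemma}\label{lem:fold}
Let $\gamma$ be a random curve in $X$ of $\ell_\infty$-diameter at least $2b^{-j}$ that stays in a
fixed set meeting at most $J$ level-$j$ cubes. For $\ell\geq j$ and $\nu\geq1$ there is a random
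pattern $A$ of level $\ell-j$ with $E_\nu(A)=O(E_\nu(\gamma_\ell))$. The constant depends only on
$J$, $d$ and $\nu$.
\end{lemma}
\begin{proof}
Let $\phi$ apply the map $t\mapsto\mathrm{dist}(b^jt,2\mathbb Z)$ to each coordinate. On each
level-$j$ cube, $\phi$ is a similarity onto $[0,1]^d$. By (C1) it maps the level-$\ell$ cubes inside
that cube bijectively onto $D^{\ell-j}$, and $\phi(X)\subseteq X$. Some coordinate of $\phi(\gamma)$,
say the first, takes all values in $[0,1]$. Hence $\phi(\gamma)$ meets the hyperplanes $x_1=1/2$ and
$x_1=x_i$ for $2\leq i\leq d$. The reflections in these hyperplanes generate the symmetry group of
the cube. So the union of all symmetric copies of $\phi(\gamma)$ is connected.

Let $A$ be the set of cubes of level $\ell-j$ that meet this union. By (C3) it is a pattern. A cube
$a$ lies in $A$ only if $\gamma$ meets a level-$\ell$ cube $\sigma$ for which $\phi(\sigma)$ is
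symmetric to $a$. For each $a$ at most $2^dd!\,J$ such cubes $\sigma$ can be met, and each $\sigma$
serves at most $2^dd!$ cubes $a$. The bound follows.
\end{proof}

\begin{lemma}\label{lem:pattern}
For every $\nu>Q/(Q-1)$ there is a random pattern $A$, of some fixed level, with $E_\nu(A)\leq1/2$.
\end{lemma}
\begin{proof}
Choose $\nu_0$ with $Q/(Q-1)<\nu_0<\nu$, and let $p:=\nu_0/(\nu_0-1)<Q$. At each level there are only
finitely many possible sets $\gamma_\ell$. The minimax theorem and the duality of the $p$-norm and
the $\nu_0$-norm give
\[
\Mod_p(\ell)^{-1/p}=\max_{f\geq0,\ \|f\|_p\leq1}\ \min_{\gamma}\sum_{\sigma\in\gamma_\ell}f(\sigma)
=\min_{\text{random }\gamma}E_{\nu_0}(\gamma_\ell)^{1/\nu_0},
\]
where all curves have diameter at least $d_0$. By Lemma~\ref{lem:mod} there is thus a constant $C$
such that, for infinitely many $\ell$, some random curve of diameter at least $d_0$ satisfies
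$E_{\nu_0}(\gamma_\ell)\leq C$. Fix $j_0$ with $8\sqrt d\,b^{-j_0}\leq d_0$. Take $t>0$ small, and
then take such an $\ell$ that is large compared to $1/t$. There are two cases.
\begin{itemize}
\item \textbf{Case I: every level-$\ell$ cube is met with probability at most $t$.}
Then $E_\nu(\gamma_\ell)\leq Ct^{\nu-\nu_0}$. For small $t$, Lemma~\ref{lem:fold} with $j=j_0$ and
$J=b^{j_0d}$ gives the pattern.

\item \textbf{Case II: some level-$\ell$ cube is met with probability more than $t$.}
Let $x$ be its center, and condition on $\gamma$ meeting it. Now
$E_{\nu_0}(\gamma_\ell)\leq Ct^{-\nu_0}$. For each $j$ with $j_0\leq j\leq\ell$, the curve has a
subcurve $\gamma^j$ that crosses the shell $\{y:2b^{-j}\leq\|y-x\|_\infty\leq4b^{-j}\}$ and stays
inside it. No level-$\ell$ cube meets the shells of two different even values of $j$, since
$b^2>5$. Hence some $j$ satisfies
\[
E_\nu(\gamma^j_\ell)\leq E_{\nu_0}(\gamma^j_\ell)\leq\frac{2Ct^{-\nu_0}}{\ell-j_0}.
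\]
For large $\ell$, Lemma~\ref{lem:fold} with this $j$ and $J=10^d$ gives the pattern.\qedhere
\end{itemize}
\end{proof}

\mypara{Step 2: Routing in a non-uniform family of cubes.}
Fix $\nu>Q/(Q-1)$ and a rational $c>0$. Let $A$ be the random pattern of Lemma~\ref{lem:pattern},
let $\ell$ be its level, and put $\Sigma:=D^\ell$. These objects have constant size. After rounding
the distribution of $A$ slightly, we can sample it with $O(1)$ random bits. We can also choose
rational weights $\pi(a)>0$ for $a\in\Sigma$, invariant under the symmetries of the cube, such that
\[
\PP[a\in A]\leq\pi(a)\qquad\text{and}\qquad\sum_{a\in\Sigma}\pi(a)^\nu\leq1 .
\]
In particular, all weights are less than $1$. We view a word $\sigma=a_1\cdots a_j$ over $\Sigma$ as
a cube of level $j\ell$, and put $\pi(\sigma):=\prod_i\pi(a_i)$.

Let $\theta:=m^{-1-c}$. Let $\Gamma$ be the set of words $\sigma$ with $\pi(\sigma)\leq\theta$ whose
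proper prefixes all have weight more than $\theta$. These cubes have disjoint interiors and cover
$X$. The words have length at most some $k=O(\log m)$ and weight $\Theta(\theta)$. No word of
$\Gamma$ is a prefix of another, so $\sum_{\sigma\in\Gamma}\pi(\sigma)^\nu\leq1$. Therefore
\begin{equation}\label{eq:size}
|\Gamma|=O(\theta^{-\nu})=O\big(m^{(1+c)\nu}\big).
\end{equation}

For each vertex $v$ of $H$, sample independent copies $A^v_1,\ldots,A^v_k$ of $A$. Map $v$ to a cube
of $\Gamma$ that contains a cube of $A^v_1\cdots A^v_k$. To connect the endpoints of an edge $uv$ we
exchange one factor at a time, as in bit-fixing routing on the hypercube~\cite{VB}. For
$1\leq i\leq k$, let
\[
W_i:=A^u_1\cdots A^u_{i-1}\ \Sigma\ A^v_{i+1}\cdots A^v_k .
\]
Each $W_i$ is connected by Observation~\ref{obs:product}. Both $W_i$ and $W_{i+1}$ contain
$A^u_1\cdots A^u_iA^v_{i+1}\cdots A^v_k$. Moreover, $W_1$ contains $A^v_1\cdots A^v_k$ and $W_k$
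contains $A^u_1\cdots A^u_k$. Let $Z_{uv}$ be the set of cubes of $\Gamma$ that contain a cube of
some $W_i$. Then $Z_{uv}$ is connected and contains the images of $u$ and $v$.

The factors of $W_i$ are independent. So a given $\sigma\in\Gamma$ contains a cube of $W_i$ with
probability at most $\pi(\sigma)/\min_a\pi(a)$. It follows that
$\PP[\sigma\in Z_{uv}]=O(m^{-1-c}\log m)$. By Observation~\ref{obs:sample}, choosing a path inside
each $Z_{uv}$ gives a routing of $H$ in $\Gamma$ of constant load, with probability at least $1/2$.

\mypara{Step 3: From adjacencies to links.}
Two adjacent words of the same length agree up to some position, and after the first position where
they differ, their letters are mirror images. As $\pi$ is symmetric, their weights differ by at most
a constant factor.

Let $\sigma,\tau\in\Gamma$ be adjacent, with $s(\sigma)\geq s(\tau)$. Let $\sigma'$ be the prefix of
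$\tau$ that is as long as $\sigma$. Then $\sigma'$ is adjacent to $\sigma$, so
$\pi(\sigma')=O(\theta)$. Hence every cube of $\Gamma$ inside $\sigma'$ is only $O(1)$ letters longer
than $\sigma'$. In particular, the sides of adjacent cubes of $\Gamma$ differ by at most a constant
factor $R$. We use this $R$ in the definition of links.

Consider any two adjacent words of the same length that are prefixes, proper or not, of words in
$\Gamma$. As cubes they have a common vertex. By (C2), each contains a cube of $\Gamma$ at this vertex,
and these two cubes are linked. Since $\Sigma$ is connected, induction from long prefixes to short
ones shows that the cubes of $\Gamma$ inside any prefix are connected by links.

We can therefore replace a step of the routing between $\sigma$ and $\tau$ by a path of links that
uses only $\sigma$ and cubes inside $\sigma'$. A given cube of $\Gamma$ lies in only $O(1)$ possible
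cubes $\sigma'$, and each $\sigma'$ has at most $2d$ neighbors $\sigma$ of its size. So the load stays
constant.

Theorem~\ref{thm:gadget} and~\eqref{eq:size} now reduce the computation of $\alpha(H)$ to \etsp on
$n=O(m^{(1+c)\nu})$ points of $X$, with $n\geq m$ and $L=O(\log m)$. An algorithm with running time
$2^{O(n^{1-1/Q-\eps})}L^{O(1)}$ would compute $\alpha(H)$ in time
\[
2^{O\left(m^{(1+c)\nu(1-1/Q-\eps)}\right)}m^{O(1)} .
\]
For $c$ close to $0$ and $\nu$ close to $Q/(Q-1)$, we have $(1+c)\nu(1-1/Q-\eps)<1$. This contradicts
SH and completes the proof of Theorem~\ref{thm:carpet}.

%----------------------------------------------------------------------
\section{Concluding remarks}
%----------------------------------------------------------------------
We have shown that treewidth determines the complexity of \etsp for every density profile and every
linearly connected container, and that conformal dimension determines it on generalized Sierpi\'nski
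carpets. Under SH, finding the best exponent for TSP on the standard carpet is thus the same problem
as finding its conformal dimension, whose exact value is unknown.

Several questions remain. Our bounds agree only up to a factor $w^{o(1)}\log n$ in the exponent, so
they do not separate polynomial from quasi-polynomial time. For strips of constant width, the
algorithm of Alkema~\etal~\cite{ABHK} is faster than ours. Which other containers admit a
fixed-parameter algorithm?

The proof of Theorem~\ref{thm:carpet} uses the symmetries of the carpet, and we do not claim that the
exponent $1-1/Q$ is optimal on all sets. It would be interesting to decide this for Julia sets and for
limit sets of Kleinian groups. Such sets need not contain segments, so they also call for new switches.
Finally, all our lower bounds concern the worst case, and we do not know whether uniformly random
points in a square are easier.

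\end{document}
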